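# Global treatment effects under interference of unknown range: the price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments that target the effect of treating everyone use clusters tuned to the distance over which units interfere. That distance is rarely known, and it has been an open question whether an experiment can adapt to it. This paper answers the question for spatial and temporal experiments. It determines, up to constants, which combinations of worst-case errors a design and an estimator can attain across all possible decays of the interference. Adaptation has a polynomial price: no procedure is rate optimal for two different polynomial decays. The best possible compromises are attained by a design that mixes clusters of all sizes and uses many exposure mappings without assuming that any of them is correct. One such procedure is root-$n$ consistent without interference and has mean square error of order $(\log n/n)^{\gamma/(\gamma+d)}$ for every decay exponent $\gamma$ in $d$ dimensions, which is optimal. A version of the upper bound holds on every network.

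## 1 Introduction

The global treatment effect compares the average outcome when all units are treated with the average outcome when none is. When units interfere, the effect can be estimated by assigning treatment in clusters that are wide enough to contain most of the interference. Small clusters give bias, and large clusters give variance. The optimal balance is understood when the experimenter knows how quickly interference decays with distance. Experimenters seldom know this, and the current advice is to design for the slowest decay they find plausible. They then pay for interference whether or not it exists.

Nonparametric regression suggests that there should be a better way, because one can adapt to unknown smoothness at the cost of a logarithmic factor. The comparison is incomplete, however. A bandwidth is chosen after the data are collected, while clusters must be chosen before.

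The approach taken here builds on the observation of Sävje (2024) that an exposure mapping can define an effect without being assumed to describe the interference. An experiment under an assumption is committed to one exposure mapping. An experiment under definitions can hold many. The design in this paper supports one exposure mapping for each spatial scale. Each defines an effect that can be estimated regardless of misspecification, and the estimates are compared to decide which is closest to the global effect.

The paper shows that this is the best that can be done. Suppose the experimenter wants mean square error of order $w/n$ when there is no interference. Interference that reaches $v\ge w$ units then costs

$$
\frac{v^2}{wn}\log\frac{ev}{w},
$$

compared with $v/n$ when $v$ is known. A single procedure attains this bound for all $v$ at once, and no design or estimator improves on it by more than a constant factor.

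## 2 Illustration

Egger et al. (2022) study cash transfers in rural Kenya, where transfers to some households affect others through local markets. Faridani and Niehaus (2026) reanalyze the experiment and find that changing the radius within which spillovers are counted raises the estimated effect on consumption by 22%. Someone planning a similar study would have good reason to be unsure about the radius.

A natural hedge is to assign most households individually and to set aside a few large areas that are treated in full or not at all. The following informal calculation shows what the hedge costs. Suppose there are $m$ fully treated areas with $v$ households each. No control outcome is observed in these areas. Each area may differ from its surroundings, so even without interference the areas add an error of order $m^{1/2}v/n$. Keeping the squared error below $w/n$ requires $m\lesssim wn/v^2$.

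If interference does reach $v$ households, the large areas are the only source of information about it, and the mean square error is of order $1/m\gtrsim v^2/(wn)$. An experimenter who knew $v$ would have used $n/v$ areas. The rest of the paper makes this calculation rigorous for all designs, and shows that one can hedge against every $v$ for the cost of hedging against one.

## 3 Related work

Exposure mappings are due to Manski (2013) and Aronow and Samii (2017). Sävje (2024) separates their use as definitions from their use as assumptions, and shows that expected exposure effects can be estimated under misspecification. That paper takes the design and the mapping as given and does not consider the global effect. Basse and Airoldi (2018) show that the global effect cannot be estimated under arbitrary interference.

The closest work concerns rate-optimal designs. Leung (2022) studies cluster designs with the Horvitz–Thompson estimator when interference decays with distance. He notes that the decay is likely unknown and recommends designing for the worst case. Faridani and Niehaus (2026) show that $n^{-\gamma/(2\gamma+d)}$ is the minimax rate over designs and linear estimators for a known exponent $\gamma$. Their choice of radius requires a lower bound on $\gamma$. Bojinov, Simchi-Levi and Zhao (2023) derive optimal switchback designs for a known order of carryover, and propose learning the order from additional experiments. Kandiros et al. (2024) and Kandiros, Harshaw and Sävje (2026) bound the minimax risk when interference is confined to known neighborhoods in a network. All these optimality results concern one interference model at a time.

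Belloni, Fang and Volfovsky (2022) and Thiyageswaran et al. (2024) choose exposure mappings from the data, but they do not choose the design. Pouget-Abadie et al. (2019) combine individual and cluster randomization to test for interference, and Jiang and Wang (2023) do so to remove bias in a linear model. The limits of adaptation over both designs and estimators do not appear to have been determined before.

Several tools are borrowed. The selection rule is of the type introduced by Lepski (1990) and Goldenshluger and Lepski (2011). The logarithm in the lower bound comes from a change of measure in the manner of Brown and Low (1996). The hierarchies in Section 5.3 are a version of adjacent dyadic systems (Hytönen and Kairema, 2012). The design in Section 5.5 resolves conflicts between exposures by priority, as in Kandiros et al. (2024). The contributions of this paper are the multiscale design, its weights, and the lower bound that ties the design to its precision without interference.

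## 4 Interference of unknown range

### 4.1 Preliminaries

There are $n$ units, which are distinct points of a known metric space. Let $B(i,r)$ be the set of units at distance at most $r$ from unit $i$, and let $V(r)=\max_i|B(i,r)|$. The outcome of unit $i$ under assignment $z\in\{0,1\}^n$ is $y_i(z)$. The functions $y=(y_1,\dots,y_n)$ are fixed.

**Condition 1** (Bounded outcomes). $|y_i(z)|\le1$ for all $i$ and $z$.

**Definition 1.** The *global treatment effect* is $\tau=\tau(y)=n^{-1}\sum_i\{y_i(\mathbf 1)-y_i(\mathbf 0)\}$.

A *procedure* $\Pi$ consists of a design and an estimator. The design draws a random element $\omega$, whose distribution does not depend on $y$, and sets the assignment to $Z=Z(\omega)$. The estimator $\hat\tau$ is any measurable function of $\omega$ and the observed outcomes $Y_i=y_i(Z)$.

### 4.2 Specification errors

Consider the exposure mapping that records the treatments in $B(i,r)$. It will generally be misspecified.

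**Definition 2.** The *specification error bound* of unit $i$ at radius $r$ is

$$
\eta_i(r)=\max\{|y_i(z)-y_i(z')| : z\text{ and }z'\text{ agree on }B(i,r)\},
$$

and its average is $\bar\eta(r)=n^{-1}\sum_i\eta_i(r)$.

**Definition 3.** For a nonincreasing $\theta:[0,\infty)\to[0,\infty)$, the model $\mathcal M(\theta)$ contains all $y$ that satisfy Condition 1 and $\eta_i(r)\le\theta(r)$ for all $i$ and $r$. The *risk* of a procedure is

$$
R(\Pi,\theta)=\sup_{y\in\mathcal M(\theta)}E\{(\hat\tau-\tau)^2\}.
$$

This is the model of Leung (2022), without restrictions on $\theta$. The model $\mathcal M(0)$ is the one without interference, and it is contained in all others. The question of adaptation is which functions $\theta\mapsto R(\Pi,\theta)$ can be attained by a single procedure.

### 4.3 Exposure effects

**Definition 4.** A *ladder* consists of finitely many consecutive levels $k$, nondecreasing radii $r_k$, weights $W_{ik}$ and widths $\lambda_k\ge0$. The weights and widths are functions of $\omega$. All of $B(i,r_k)$ is treated when $W_{ik}>0$, and none of it is treated when $W_{ik}<0$. The positive and negative parts of the weights satisfy $E(W_{ik}^+)=E(W_{ik}^-)=1$.

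The sign of $W_{ik}$ is the exposure of unit $i$ at level $k$. The estimator at that level is

$$
\hat\tau_k=\frac1n\sum_iW_{ik}Y_i .
$$

It is unbiased for $\tau_k=n^{-1}\sum_i\{E(W_{ik}^+Y_i)-E(W_{ik}^-Y_i)\}$, whatever the interference is. This is a weighted version of the expected exposure effect of Sávje (2024). It satisfies $|\tau_k-\tau|\le2\bar\eta(r_k)$, so higher levels define effects with a better guarantee of being close to the global effect.

## 5 The precision attainable without knowing the range

### 5.1 Estimator

For each level, measure the unexplained disagreement with the higher levels by

$$
A_k=\max_{\ell\ge k}\big(|\hat\tau_k-\hat\tau_\ell|-3\lambda_k-3\lambda_\ell\big)^+ .
$$

Let $\hat k$ minimize $A_k+3\lambda_k$. The *adaptive estimator* $\hat\tau$ is $\hat\tau_{\hat k}$ truncated to $[-2,2]$.

Its precision can be described by how the ladder behaves when exposures are correctly specified. For fixed numbers $\alpha_i(1),\alpha_i(-1)\in[-1,1]$, let $t_i=\alpha_i(1)-\alpha_i(-1)$ and

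$$
T_k(\alpha)=\frac1n\sum_iW_{ik}\,\alpha_i(\operatorname{sign}W_{ik}),\qquad
\bar t(\alpha)=\frac1n\sum_it_i,
$$

where terms with $W_{ik}=0$ are zero. Define

$$
H(\alpha)=\max_k\big(|T_k(\alpha)-\bar t(\alpha)|-\lambda_k\big)^+,\qquad
\Delta=\sup_\alpha E\{H(\alpha)^2\}.
$$

**Proposition 1.** *Under Condition 1, for every ladder and every level $k$,*

$$
\big[E\{(\hat\tau-\tau)^2\}\big]^{1/2}\le10\,\bar\eta(r_k)+9\,\{E(\lambda_k^2)\}^{1/2}+15\,\Delta^{1/2}.
$$

The first term is the misspecification at level $k$. The second is the sampling error at that level, and the third is the cost of selection. Only the first depends on the potential outcomes. All proofs are in the supplement.

### 5.2 Regularity conditions

Two conditions on the locations of the units are used. Both involve a known integer $\kappa\ge1$, and neither restricts the interference.

**Condition 2** (Doubling). For every $r\ge0$, each ball $B(i,2r)$ is covered by at most $\kappa$ balls $B(j,r)$.

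**Condition 3** (Even density). For every $r\ge0$, the units are covered by at most $\kappa n/V(r)$ balls $B(j,r)$.

Condition 2 implies $V(2r)\le\kappa V(r)$. Condition 3 is needed only for the lower bound.

Both conditions hold in the setting of Leung (2022) and Faridani and Niehaus (2026), where the units lie in a ball of radius $O(n^{1/d})$ in $\mathbb R^d$ and are separated by a fixed minimum distance. Comparing volumes shows that $\kappa$ is bounded there and that $V(r)\asymp\min\{n,(1+r)^d\}$. The periods $1,\dots,n$ of a switchback experiment are a special case with $d=1$.

### 5.3 Design

The design has one parameter, $w\in[1,n]$. Let $c_0=4\kappa^6$. The levels are $k_0,\dots,K$, where $k_0$ and $K$ are the smallest integers with $2^{k_0}\ge c_0w$ and $2^K\ge c_0n$. Let $r_k$ be the largest distance between units, zero included, such that $c_0V(r_k)\le2^k$.

A *hierarchy* gives the units distinct integer positions. Its *cells* at level $k$ are the sets of units with positions in $\{j2^k,\dots,(j+1)2^k-1\}$ for integers $j$. A cell at level $k+1$ is the union of two possibly empty *children* at level $k$. Lemma 2 constructs $G=2\kappa^4$ hierarchies with the following property. For every $i$ and $k$, there is a hierarchy $g_k(i)$ in which $B(i,2r_k)$ lies within one cell at level $k$.

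A *layer* is a pair $a=(k,g)$ of a level and a hierarchy. Order the layers by decreasing $k$ and then by increasing $g$. Let

$$
q_k=2^{k_0-k}/(2G).
$$

The following is done independently for each layer $(k,g)$ and each nonempty cell $P$ at level $k+1$ of hierarchy $g$.

1. The cell is made *active* with probability $q_k$.
2. If it is active, one of its two children is *reserved* uniformly at random, and a uniform sign $s_P\in\{-1,1\}$ is drawn independently.

Set $F_{ia}=0$ if $i$ is in a reserved child in layer $a$. Set $F_{ia}=2$ if $i$ is in the other child of an active cell, and $F_{ia}=1$ otherwise. Let $U_{ia}=\prod_{a'<a}F_{ia'}$. With $a=(k,g_k(i))$ and $P$ the cell of that layer containing $i$, the weights are

$$
W_{ik}=\frac4{q_k}\,U_{ia}\,s_P\,\mathbf 1[\,P\text{ is active and }i\text{ is in its reserved child}\,].
$$

Whenever $W_{ik}\neq0$, all of $B(i,r_k)$ is assigned to treatment if $W_{ik}>0$ and to control if $W_{ik}<0$. Lemma 3 shows that these instructions never conflict. Any remaining units are assigned to control.

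For the widths, let $u_P=\sum_{i\in P}U_{ia}$ for the cells $P$ of layer $a=(k,g)$, and set

$$
\sigma_a^2=\frac{16}{n^2q_k}\sum_Pu_P^2,\qquad
b_a=\frac8{nq_k}\max_Pu_P,\qquad
L_k=3(k-k_0+1),
$$

$$
\lambda_k=\sum_{g=1}^G\Big\{\sigma_{(k,g)}(2L_k)^{1/2}+b_{(k,g)}L_k\Big\}.
$$

Let $\Pi_w$ denote this design together with the adaptive estimator.

The design reserves on the order of $wn/v^2$ cells of size $v=2^k$, which is the number suggested in Section 2. Each level can disturb the lower levels by an amount of order $w/n$, so one might expect the disturbances to add up to $(w/n)\log n$. The factors $F_{ia}$ prevent this. A reserved cell passes its weight to its sibling, so the disturbance depends only on the difference between the two. Within a hierarchy, such differences are orthogonal across levels.

### 5.4 Risk bounds

Define

$$
\psi_w(v)=\frac wn\,x^2\log(ex),\quad\text{where }x=\max(1,v/w),
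$$

and

$$
\rho_w(\theta)=\min\Big[1,\ \inf_{r\ge0}\big\{\theta(r)^2+\psi_w(V(r))\big\}\Big].
$$

**Proposition 2.** *Suppose Conditions 1 and 2 hold. There is a constant $C$ depending only on $\kappa$ such that, for all $w\in[1,n]$ and $r\ge0$, the procedure $\Pi_w$ satisfies*

$$
E\{(\hat\tau-\tau)^2\}\le C\big\{\bar\eta(r)^2+\psi_w(V(r))\big\}.
$$

*Moreover, $R(\Pi_w,\theta)\le C\rho_w(\theta)$ for all $\theta$.*

The procedure does not depend on $r$ or $\theta$. The first bound involves only the average specification error, so a small share of the units may be affected by treatments at any distance.

**Proposition 3.** *Suppose Conditions 2 and 3 hold. There is a constant $c>0$ depending only on $\kappa$ with the following property. For any procedure $\Pi$, the number $w=\min\{n,nR(\Pi,0)\}$ is at least one, and*

$$
R(\Pi,\theta)\ge c\,\rho_w(\theta)\quad\text{for all }\theta.
$$

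*If the units are ordered in time, the bound still holds when outcomes are not allowed to depend on future treatments.*

The two propositions together answer the question in Section 4.2.

**Corollary 1.** *Suppose Conditions 2 and 3 hold. For every procedure $\Pi$, there is a $w\in[1,n]$ such that $R(\Pi_w,\theta)\le(C/c)R(\Pi,\theta)$ for all $\theta$ simultaneously. Furthermore, with constants depending only on $\kappa$,*

$$
\inf_\Pi R(\Pi,\theta)\asymp\min\Big[1,\ \inf_{r\ge0}\{\theta(r)^2+V(r)/n\}\Big].
$$

Up to constants, the experimenter therefore has one decision to make, which is the precision wanted in the absence of interference. That decision determines the best attainable risk in every other model. The second statement gives the benchmark for known $\theta$ over all estimators, linear or not.

### 5.5 Arbitrary networks

Many networks have neighborhoods that grow exponentially, and Condition 2 then fails for any moderate $\kappa$. The case $w=1$ extends to them at the cost of two logarithmic factors.

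**Proposition 4.** *On every metric space of $n$ units, there is a procedure such that, under Condition 1 and for all $r\ge0$,*

$$
E\{(\hat\tau-\tau)^2\}\le C\Big\{\bar\eta(r)^2+\frac{V(r)^2\log^3\{eV(r)\}}n\Big\},
$$

*where $C$ is an absolute constant.*

The procedure is described in Section S5. Proposition 3 shows that $V(r)^2$ cannot in general be replaced by a smaller power. When interference is known to stop at distance $r$, the bound of Kandiros et al. (2024) is also of order $V(r)^2/n$ on regular networks of degree at least three and large girth. On those networks, Proposition 4 matches their guarantee for bounded outcomes up to logarithms, without knowledge of $r$.

## 6 Examples

Consider the spatial setting of Section 5.2 with $\theta_\gamma(r)=(1+r)^{-\gamma}$. By Corollary 1, the minimax risk for known $\gamma$ is of order $n^{-2\gamma/(2\gamma+d)}$. Write $\theta_\infty=0$, for which the minimax risk is of order $1/n$.

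**Corollary 2.** *Fix $0<\gamma<\gamma_0\le\infty$, and let $w=n^{d/(2\gamma_0+d)}$. Any sequence of procedures that attains the minimax rate for $\theta_{\gamma_0}$ satisfies*

$$
R(\Pi,\theta_\gamma)\gtrsim\Big(\frac{\log n}{wn}\Big)^{\gamma/(\gamma+d)},
$$

*which exceeds the minimax risk for $\theta_\gamma$ by a power of $n$. The procedure $\Pi_w$ attains the minimax rate for $\theta_{\gamma_0}$ and attains this bound for every $\gamma<\gamma_0$.*

Table 1 compares the guarantees in the plane. The second row is the usual bound on squared bias and variance for the default design of Leung (2022), which has $n^{2/3}$ clusters. The third row shows that the multiscale design keeps that guarantee and improves it when the decay is slower than planned. The fourth row shows what can be had without giving up the parametric rate.

**Table 1.** Exponents $e$ in the mean square error bound $n^{-e}$ for $d=2$, ignoring logarithms.

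| | $\gamma=1$ | $\gamma=2$ | $\gamma=4$ | $\gamma=8$ | No interference |
|---|---|---|---|---|---|
| Known decay | 1/2 | 2/3 | 4/5 | 8/9 | 1 |
| $n^{2/3}$ equal clusters | 1/3 | 2/3 | 2/3 | 2/3 | 2/3 |
| $\Pi_w$ with $w=n^{1/3}$ | 4/9 | 2/3 | 2/3 | 2/3 | 2/3 |
| $\Pi_w$ with $w=1$ | 1/3 | 1/2 | 2/3 | 4/5 | 1 |

The procedure $\Pi_1$ also improves on existing proposals under fast decay. For a fixed but unknown finite range, its mean square error is $O(1/n)$, where Leung (2022) proposes a design with error of order $\log(n)/n$. For exponential decay at an unknown rate, it is $O\{(\log n)^{2d}\log\log(n)/n\}$, where the proposal there gives $n^{-1+\epsilon}$.

Finally, consider a switchback experiment with $n$ periods and carryover of order $s\ge1$. This corresponds to $\theta(r)=2\cdot\mathbf 1[r<s]$. If $s$ is known, the minimax risk is of order $\min(1,s/n)$. Among procedures with risk $O(1/n)$ in the absence of carryover, the best possible risk is of order $\min\{1,s^2\log(es)/n\}$, and $\Pi_1$ attains it for all $s$. Such procedures can therefore be uniformly consistent exactly when $s^2\log s=o(n)$.

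## 7 Discussion

An experimenter does not need to know the range of the interference to estimate the global effect. One procedure can be root-$n$ consistent without interference and consistent under every polynomial decay. This is possible because the exposure mappings only define effects, so the experiment can carry many of them. The missing knowledge nevertheless has a polynomial price. Its source is the design: a large cluster reveals one arm at long range by hiding the other arm at short range.

Several questions remain. The constants in the construction are large, and the results identify rates rather than a procedure ready for small samples. The paper does not provide confidence intervals. On general networks, Proposition 4 has no matching lower bound for each network separately. The lower bound uses nonlinear interference and a design fixed in advance, so the price may be lower under additive interference or when the design can respond to earlier outcomes.

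## References

Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. *Annals of Applied Statistics* 11.

Basse, G. W. and Airoldi, E. M. (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. *Sociological Methodology* 48.

Belloni, A., Fang, F. and Volfovsky, A. (2022). Neighborhood adaptive estimators for causal inference under network interference. Preprint.

Bojinov, I., Simchi-Levi, D. and Zhao, J. (2023). Design and analysis of switchback experiments. *Management Science* 69.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Annals of Statistics* 24.

Egger, D., Haushofer, J., Miguel, E., Niehaus, P. and Walker, M. (2022). General equilibrium effects of cash transfers: experimental evidence from Kenya. *Econometrica* 90.

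Faridani, S. and Niehaus, P. (2026). Linear estimation of global average treatment effects. arXiv:2209.14181.

Freedman, D. A. (1975). On tail probabilities for martingales. *Annals of Probability* 3.

Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Annals of Statistics* 39.

Hytönen, T. and Kairema, A. (2012). Systems of dyadic cubes in a doubling metric space. *Colloquium Mathematicum* 126.

Jiang, Y. and Wang, H. (2023). Causal inference under network interference using a mixture of randomized experiments. arXiv:2309.00141.

Kandiros, V., Harshaw, C. and Sävje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Kandiros, V., Pipis, C., Daskalakis, C. and Harshaw, C. (2024). The conflict graph design: estimating causal effects under arbitrary neighborhood interference. arXiv:2411.10908.

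Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory of Probability and Its Applications* 35.

Leung, M. P. (2022). Rate-optimal cluster-randomized designs for spatial interference. *Annals of Statistics* 50.

Manski, C. F. (2013). Identification of treatment response with social interactions. *Econometrics Journal* 16.

Pouget-Abadie, J., Saint-Jacques, G., Saveski, M., Duan, W., Ghosh, S., Xu, Y. and Airoldi, E. M. (2019). Testing for arbitrary interference on experimentation platforms. *Biometrika* 106.

Sävje, F. (2024). Causal inference with misspecified exposure mappings: separating definitions and assumptions. *Biometrika* 111. arXiv:2103.06471.

Thiyageswaran, V. et al. (2024). Data-adaptive exposure thresholds for the Horvitz–Thompson estimator of the average treatment effect in experiments with network interference. arXiv:2405.15887.

# Supplement: Proofs

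In Sections S1–S4, the symbol $\lesssim$ hides constants that depend only on $\kappa$. In Section S5, it hides absolute constants.

## S1 Miscellaneous lemmas

**Lemma 1.** *Let $S$ be a sum of martingale differences bounded in absolute value by $b$, whose conditional variances sum to at most $\sigma^2$. For $L\ge1$,*

$$
E\big[\{(|S|-\sigma(2L)^{1/2}-bL)^+\}^2\big]\le4(\sigma+b)^2e^{-L}.
$$

*Proof.* The inequality of Freedman (1975) states that $\operatorname{pr}(|S|\ge u)\le2\exp\{-u^2/(2\sigma^2+2bu/3)\}$. It follows that $\operatorname{pr}\{|S|>\sigma(2x)^{1/2}+bx\}\le2e^{-x}$ for $x\ge0$. Since $\{2(L+x)\}^{1/2}\le(2L)^{1/2}+x$,

$$
\operatorname{pr}\{|S|-\sigma(2L)^{1/2}-bL>(\sigma+b)x\}\le2e^{-L-x}.
$$

Multiply by $2x(\sigma+b)^2$ and integrate over $x\ge0$. ∎

**Lemma 2.** *Under Condition 2, there are $2\kappa^4$ hierarchies with the following property. If $k\le K$ and $4\kappa^6V(r)\le2^k$, then each ball $B(i,2r)$ lies within one cell at level $k$ of at least one hierarchy.*

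*Proof.* Let $\delta_0>0$ be smaller than all distances between distinct units, and let $\delta_j=6^j\delta_0$. For $j\ge1$, let $N_j$ be a maximal set of units with pairwise distances above $\delta_j$. A ball of radius $6\delta_j$ is covered by $\kappa^4$ balls of radius $3\delta_j/8$, and each of these contains at most one point of $N_j$. Greedy coloring therefore colors $N_j$ with $\kappa^4$ colors so that points of the same color are more than $6\delta_j$ apart.

Fix a color. By induction on $j$, we construct sets $S(x,j)$ for the points $x\in N_j$ of that color such that

$$
B(x,2\delta_j)\subseteq S(x,j)\subseteq B(x,3\delta_j),
$$

and such that any two of the sets are nested or disjoint. The maximal sets from earlier stages are pairwise disjoint and have diameter at most $6\delta_{j-1}=\delta_j$. Let $S(x,j)$ be the union of $B(x,2\delta_j)$ with those maximal sets that meet it. The inclusions hold. Sets from stage $j$ are disjoint because their centers are more than $6\delta_j$ apart. Each earlier set is either contained in $S(x,j)$ or disjoint from it. This completes the induction.

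A family of nested or disjoint sets forms a forest under inclusion. Traversing the forest gives positions $\pi(i)\in\{1,\dots,n\}$ under which every set of the family is an interval. For each color, take the two hierarchies with positions $\pi$ and $\pi+s$, where $s=\sum_{j=0}^K4^j$.

For $2\le k\le K$, the two leading digits of $s\bmod2^k$, written with $k$ binary digits, are $01$ or $10$. The cell boundaries of the two hierarchies at level $k$ are thus at least $2^{k-2}$ positions apart. An interval with at most $2^{k-2}$ units cannot be split by both, so it lies within a cell of one of them.

Now consider $B(i,2r)$. If $2r\le\delta_0$, it is a singleton and the claim is trivial. Otherwise, choose $j$ with $\delta_{j-1}<2r\le\delta_j$, and choose $x\in N_j$ within distance $\delta_j$ of $i$. Then $B(i,2r)\subseteq S(x,j)$, and

$$
|S(x,j)|\le V(36r)\le\kappa^6V(r)\le2^{k-2}.
$$

The set $S(x,j)$ is an interval in the order for its color, which completes the proof. ∎

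## S2 Proposition 1: Selecting a level

*Proof.* Fix $k$, and let $e_k=\max_{\ell\ge k}(|\hat\tau_\ell-\tau|-3\lambda_\ell)^+$. The triangle inequality gives $A_k\le2e_k$. By the definition of $A_{\min(k,\hat k)}$ and the choice of $\hat k$,

$$
|\hat\tau_{\hat k}-\hat\tau_k|\le(A_k+3\lambda_k)+(A_{\hat k}+3\lambda_{\hat k})\le2(A_k+3\lambda_k).
$$

Also $|\hat\tau_k-\tau|\le e_k+3\lambda_k$. Truncation cannot increase the error, so

$$
|\hat\tau-\tau|\le5e_k+9\lambda_k .
$$

To bound $e_k$, set $\alpha_i(1)=y_i(\mathbf 1)$, $\alpha_i(-1)=y_i(\mathbf 0)$ and $\beta_i(\pm1)=\pm\eta_i(r_k)/2$. All these numbers lie in $[-1,1]$. We have $\bar t(\alpha)=\tau$ and $\bar t(\beta)=\bar\eta(r_k)$.

If $\ell\ge k$ and $W_{i\ell}\ne0$, then $Z$ agrees on $B(i,r_k)$ with $\mathbf 1$ or $\mathbf 0$, according to the sign of the weight. Hence

$$
|\hat\tau_\ell-T_\ell(\alpha)|\le\frac1n\sum_i|W_{i\ell}|\,\eta_i(r_k)=2T_\ell(\beta).
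$$

It follows that $|\hat\tau_\ell-\tau|\le3\lambda_\ell+H(\alpha)+2H(\beta)+2\bar\eta(r_k)$, so

$$
e_k\le H(\alpha)+2H(\beta)+2\bar\eta(r_k).
$$

Minkowski's inequality completes the proof. ∎

## S3 Proposition 2: Upper bound

Write $\nu_k=4^{k-k_0}2^{k_0}/n$ and $q_a=q_k$ for $a=(k,g)$. The definition of $q_k$ gives

$$
\sum_{a'\le a}q_{a'}\le2Gq_a\le1,\qquad q_k2^{k+1}=2^{k_0}/G. \tag{1}
$$

*Proof of Proposition 2.* Lemma 3 shows that the design defines a ladder. Given $r$, let $x=\max\{1,V(r)/w\}$, and let $k$ be the smallest integer with $2^k\ge c_0wx$. Then $k_0\le k\le K$ and $2^{k-k_0}<2x$. Consequently, $L_k\nu_k\lesssim\psi_w(V(r))$.

The largest distance between units that does not exceed $r$ defines the same balls as $r$, and it is at most $r_k$. Thus $\bar\eta(r_k)\le\bar\eta(r)$.

By Lemma 4 and $L_k2^{k_0-k}\le3$,

$$
E(\lambda_k^2)\lesssim L_k\nu_k+(L_k\nu_k)^2 .
$$

By Lemma 6, $\Delta\lesssim w/n\le\psi_w(V(r))$. If $\psi_w(V(r))\le1$, Proposition 1 now gives the first claim. Otherwise the claim follows from $|\hat\tau-\tau|\le4$. The second claim follows from the first and the same trivial bound. ∎

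**Lemma 3.** *The assignments in Section 5.3 do not conflict, and $E(W_{ik}^+)=E(W_{ik}^-)=1$.*

*Proof.* Suppose $W_{ik}$ and $W_{j\ell}$ are nonzero and $B(i,r_k)$ meets $B(j,r_\ell)$. Let $a$ and $a'$ be their layers, labeled so that $a\le a'$. Then $r_\ell\le r_k$, so $j\in B(i,2r_k)$. This ball lies within the reserved cell that contains $i$ in layer $a$, so $F_{ja}=0$. If $a<a'$, then $U_{ja'}=0$, which contradicts $W_{j\ell}\neq0$. The layers are therefore equal, the two units are in the same reserved cell, and their weights have the same sign.

The factors $F_{ia}$ have mean one and are independent across layers, so $E(U_{ia})=1$. Independently of $U_{ia}$, unit $i$ is reserved in layer $a$ with a given sign with probability $q_k/4$. This gives the second claim. ∎

**Lemma 4.** *For $a=(k,g)$, we have $E(\sigma_a^2)\lesssim\nu_k$ and $E(b_a^2)\lesssim\nu_k^2+2^{k_0-k}\nu_k$.*

*Proof.* Since $E(F_{ia}^2)=1+q_a$, equation (1) gives $E(U_{ia}^2)\le e$. The Cauchy–Schwarz inequality gives $u_P^2\le2^{k+1}\sum_{i\in P}U_{ia}^2$. Hence $E(\sigma_a^2)\lesssim2^k/(nq_k)\lesssim\nu_k$.

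The event $U_{ia}>2$ requires $F_{ia'}=F_{ia''}=2$ for two layers $a'<a''<a$. Summing over such pairs,

$$
E\big[\{(U_{ia}-2)^+\}^2\big]\le e\sum_{a'<a''<a}(2q_{a'})(2q_{a''})\lesssim q_k^2 .
$$

We have $u_P\le2^{k+2}+\sum_{i\in P}(U_{ia}-2)^+$. Another application of the Cauchy–Schwarz inequality gives

$$
E\Big(\max_Pu_P^2\Big)\lesssim4^k+2^k\sum_iE\big[\{(U_{ia}-2)^+\}^2\big]\lesssim4^k+2^knq_k^2 .
$$

Divide by $n^2q_k^2$, and use $2^k/(nq_k)=2G\nu_k$ and $2^k/n=2^{k_0-k}\nu_k$. ∎

**Lemma 5.** *Fix $\alpha$, and let $M_k=n^{-1}\sum_iU_{i,(k,1)}t_i$. Then*

$$
E\Big[\max_k\{M_k-\bar t(\alpha)\}^2\Big]\le80\cdot2^{k_0}/n .
$$

*Proof.* As $k$ decreases from $K$, the sequence $M_k$ is a martingale that starts at $\bar t(\alpha)$. By Doob's inequality, it suffices to show $\operatorname{var}(M_{k_0})\le20\cdot2^{k_0}/n$.

For a cell $P$, let $h_P$ equal $1$ on its first child, $-1$ on its second child and $0$ elsewhere. For $a=(k,g)$,

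$$
E(F_{ia}F_{ja})=1+Q_a(i,j),\qquad Q_a(i,j)=q_k\sum_Ph_P(i)h_P(j),
$$

where the sum is over the cells of the layer. Below, sums and products run over the layers above level $k_0$. Independence across layers and telescoping give

$$
\begin{aligned}
n^2\operatorname{var}(M_{k_0})
&=\sum_{i,j}t_it_j\Big[\prod_a\{1+Q_a(i,j)\}-1\Big]\\
&=\sum_a\sum_{i,j}t_it_jQ_a(i,j)
+\sum_a\sum_{i,j}t_it_jQ_a(i,j)\Big[\prod_{a'<a}\{1+Q_{a'}(i,j)\}-1\Big].
\end{aligned}
$$

Consider the first sum. Regard $h_P$ as a function on all integer positions, and extend $t$ by zero to unoccupied positions. Within one hierarchy, the functions $2^{-(k+1)/2}h_P$ are orthonormal over all levels and cells. By Bessel's inequality and (1), each hierarchy contributes at most $(2^{k_0}/G)\|t\|^2$. The first sum is thus at most $2^{k_0}\|t\|^2$.

Consider the second sum. Since $|Q_{a'}(i,j)|\le q_{a'}$, equation (1) bounds the bracket in absolute value by $\exp(2Gq_a)-1\le4Gq_a$. The symmetric matrix with entries $|Q_a(i,j)|$ has row sums at most $2^{k_0}/G$. The second sum is thus at most

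$$
\sum_a4q_a2^{k_0}\|t\|^2\le4\cdot2^{k_0}\|t\|^2 .
$$

The result follows from $\|t\|^2\le4n$. ∎

**Lemma 6.** *The ladder in Section 5.3 has $\Delta\lesssim w/n$.*

*Proof.* Fix $\alpha$. For a layer $a=(k,g)$ and a unit $i$ in its cell $P$, define

$$
x_{ia}=\begin{cases}
(4/q_k)\,s_P\,\alpha_i(s_P)\,\mathbf 1[\,i\text{ is reserved in layer }a\,]&\text{if }g_k(i)=g,\\
(F_{ia}-1)\,t_i&\text{if }g_k(i)>g,\\
0&\text{if }g_k(i)<g.
\end{cases}
$$

Its expectation is $t_i$ in the first case and zero in the others. Let

$$
\xi_a=\frac1n\sum_iU_{ia}\{x_{ia}-E(x_{ia})\}.
$$

For each unit, telescoping gives

$$
U_{i,(k,g_k(i))}-U_{i,(k,1)}=\sum_{g<g_k(i)}U_{i,(k,g)}\{F_{i,(k,g)}-1\}.
$$

Therefore

$$
T_k(\alpha)=M_k+\sum_{g=1}^G\xi_{(k,g)}. \tag{2}
$$

Condition on the layers before $a$, which fixes $U_{ia}$, $\sigma_a$ and $b_a$. The variables $X_P=n^{-1}\sum_{i\in P}U_{ia}x_{ia}$ are then independent across $P$. Each is zero unless $P$ is active, and $|X_P|\le4u_P/(nq_k)$. So $\xi_a$ is a sum of independent centered terms bounded by $b_a$, with total variance at most $\sigma_a^2$.

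The definitions give $b_a^2\le4\sigma_a^2/q_k$. By Lemmas 1 and 4,

$$
E\big[\{(|\xi_a|-\sigma_a(2L_k)^{1/2}-b_aL_k)^+\}^2\big]
\lesssim\frac{\nu_k}{q_k}e^{-L_k}
\lesssim\Big(\frac8{e^3}\Big)^{k-k_0}\frac{2^{k_0}}n .
$$

Since $8<e^3$, the sum over all layers is $\lesssim2^{k_0}/n$. By (2),

$$
H(\alpha)^2\le2\max_k\{M_k-\bar t(\alpha)\}^2+2G\sum_{a=(k,g)}\{(|\xi_a|-\sigma_a(2L_k)^{1/2}-b_aL_k)^+\}^2 .
$$

Lemma 5 and $2^{k_0}<2c_0w$ complete the proof. ∎

## S4 Proposition 3: Lower bound

*Proof.* The risk in a model is at least the average mean square error under any distribution on that model. All distributions below are independent of $\omega$.

First draw the $2n$ potential outcomes of a model without interference as independent uniform signs. Exactly $n$ of them are unobserved, so the conditional variance of $\tau$ given the data is $1/n$. This shows $w\ge1$.

Fix $\theta$, and write $\rho=\rho_w(\theta)$. Since $R(\Pi,\theta)\ge R(\Pi,0)$, the claim is immediate if $R(\Pi,0)\ge1$. We may therefore assume $R(\Pi,0)=w/n$.

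*Step 1: Choosing a scale.* Let $C_1=128\kappa^4\{1+\log(8e\kappa^2)\}$ and $C_2=192^2C_1$. If $\psi_w(4\kappa^2\lceil C_2w\rceil)>\rho/2$, then $\rho\lesssim w/n\le R(\Pi,\theta)$, and we are done.

Otherwise, let $v\ge C_2w$ be the largest integer with $\psi_w(4\kappa^2v)\le\rho/2$, and put $m=wn/v^2$. Maximality gives $\rho<2\psi_w(8\kappa^2v)$, so

$$
\frac1m\le\rho\le\frac{C_1\log(v/w)}m . \tag{3}
$$

Because $\psi_w(n)\ge1$, we have $4\kappa^2v<n$. Let $r^*$ be the smallest radius with $V(r^*)>4\kappa^2v$. For $r<r^*$, we have $\psi_w(V(r))\le\rho/2$. The definition of $\rho$ then gives

$$
\theta(r)^2\ge\rho/2\quad\text{for all }r<r^*. \tag{4}
$$

By Conditions 2 and 3, the units are covered by at most $\kappa^2n/V(r^*)<n/(4v)$ balls of radius $r^*/2$. Turn the cover into a partition, and cut each part into groups of $2v$ units. Fewer than $2v$ units are left over in each part, and fewer than $n/2$ in total. This gives $J\ge n/(4v)$ disjoint groups of diameter at most $r^*$.

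Split group $j$ into halves $S_j$ and $S_j'$ of size $v$. If the units are ordered in time, let $S_j$ be the earlier half. Call $j$ *saturated* if $Z$ treats all of $S_j$, and let $N$ be the number of saturated groups.

*Step 2: Few groups can be saturated.* Draw independent uniform signs $\zeta_j$. Set $y_i(z)=(1-z_i)\zeta_j$ for $i\in S_j$, and set all other outcomes to zero. There is no interference, and $\tau=-(v/n)\sum_j\zeta_j$. The signs of the saturated groups are unobserved, so the conditional variance of $\tau$ given the data is $Nv^2/n^2$.

It follows that $E(N)v^2/n^2\le w/n$, which means $E(N)\le m$. The event $\mathcal E=\{N\le2m\}$ therefore has probability at least $1/2$. The distribution of $N$ depends only on the design, so this also holds for the outcomes considered next.

*Step 3: Interference that shows only in saturated groups.* Let $\delta^2=\rho/(16C_1)$, so that $\delta\le1/4$. The map $\phi(x)=x+\delta(1-x^2)$ is an increasing bijection of $[-1,1]$.

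For $x\in[-1,1]^J$ and $i\in S_j'$, define

$$
y_i^x(z)=z_ix_j,\qquad
\tilde y_i^x(z)=\begin{cases}z_i\,\phi(x_j)&\text{if }z\text{ treats all of }S_j,\\ z_ix_j&\text{otherwise.}\end{cases}
$$

All other outcomes are zero. Clearly $y^x\in\mathcal M(0)$. For $\tilde y^x$, we have $\eta_i(r)\le\delta$ when $r<r^*$ and $\eta_i(r)=0$ when $r\ge r^*$. By (4), $\tilde y^x\in\mathcal M(\theta)$. None of the outcomes used in this proof depends on future treatments.

Let $X$ be uniform on $[-1,1]^J$. Put $X_j'=\phi(X_j)$ if $j$ is saturated and $X_j'=X_j$ otherwise. The observed outcomes under $\tilde y^X$ and $y^{X'}$ are identical. The global effects differ by

$$
\Gamma=\tau(\tilde y^X)-\tau(y^{X'})=\frac{v\delta}n\sum_{j\text{ not saturated}}(1-X_j^2).
$$

On $\mathcal E$, we have $J-N\ge n/(4v)-2wn/v^2\ge n/(8v)$, because $v\ge16w$. Since $E(1-X_j^2)=2/3$,

$$
E(\Gamma\mathbf 1_{\mathcal E})\ge\frac12\cdot\frac\delta8\cdot\frac23=\frac\delta{24}. \tag{5}
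$$

*Step 4: Change of measure.* Let $D(\omega,x)$ be the absolute error of the estimator when the design draws $\omega$ and the potential outcomes are $y^x$. Because $y^x\in\mathcal M(0)$, we have $E\{D(\omega,X)^2\}\le w/n$.

Given $\omega$, the density of $X'$ with respect to the distribution of $X$ is the product of $1/\phi'\{\phi^{-1}(x_j)\}$ over the saturated groups. By a change of variables and symmetry, its second moment is

$$
\Big\{E\Big(\frac1{1-2\delta X_1}\Big)\Big\}^N=\Big\{E\Big(\frac1{1-4\delta^2X_1^2}\Big)\Big\}^N\le e^{8\delta^2N}.
$$

On $\mathcal E$, equation (3) bounds this by $\exp(16\delta^2m)\le v/w$. The Cauchy–Schwarz inequality gives

$$
E\{D(\omega,X')\mathbf 1_{\mathcal E}\}\le\Big(\frac vw\cdot\frac wn\Big)^{1/2}=\Big(\frac vn\Big)^{1/2}.
$$

By (3) again, $\delta^2\ge v^2/(16C_1wn)\ge C_2v/(16C_1n)$, so $(v/n)^{1/2}\le\delta/48$.

The absolute error of the estimator under $\tilde y^X$ is at least $\Gamma-D(\omega,X')$. By (5), its expectation is at least $\delta/24-\delta/48=\delta/48$. Jensen's inequality gives

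$$
R(\Pi,\theta)\ge\frac{\delta^2}{48^2}=\frac{\rho}{16\cdot48^2\,C_1}.
$$

This completes the proof. ∎

## S5 Proposition 4: Arbitrary networks

*Proof.* In this section, the levels are $k=0,\dots,K$ with $K=\lfloor\log_4n\rfloor$. Let $r_k$ be the largest distance between units, zero included, with $V(r_k)\le2^k$.

*The design.* Order the pairs $(i,k)$ by decreasing $k$ and then by increasing $i$. Say that $(i,k)$ and $(j,\ell)$ *conflict* if $B(i,r_k)$ meets $B(j,r_\ell)$. A pair at level $k$ conflicts with at most $2^{k+\ell}$ pairs at level $\ell$.

For each pair $f=(i,k)$, independently draw a uniform sign $s_f$ and an indicator $I_f$ with mean

$$
p_f=p_k=\frac{4^{-k}}{4(k+1)^2}.
$$

Set

$$
U_f=\prod_{f'}\frac{1-I_{f'}}{1-p_{f'}},\qquad W_{ik}=\frac{2U_fI_fs_f}{p_k},
$$

where the product is over the earlier pairs that conflict with $f$. Two conflicting pairs cannot both have nonzero weight. We may therefore assign $B(i,r_k)$ according to the sign of $W_{ik}$ whenever it is nonzero, and assign the remaining units to control. Independence gives $E(W_{ik}^\pm)=1$.

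The probabilities in the product sum to at most $\sum_{\ell\ge k}2^{k+\ell}4^{-\ell}/4\le1/2$. Hence every subproduct of the factors $1/(1-p_{f'})$ is at most $2$.

*The widths.* Fix $\alpha$ and $k$. Reveal the pairs in order, and consider the martingale of conditional expectations of $nT_k(\alpha)$, which starts at $n\bar t(\alpha)$. Until $(i,k)$ is revealed, the conditional expectation of its term is $t_i$ times the revealed part of the product $U_{(i,k)}$.

Revealing a pair $f$ at level $\ell\ge k$ changes at most $2^{k+\ell}$ terms of later pairs, each by at most $4|I_f-p_\ell|$. If $f=(i,k)$, its own term also changes, by $U_f\{2I_fs_f\alpha_i(s_f)/p_k-t_i\}$. That change is bounded by $5/p_k$ and has conditional variance at most $16/p_k$. Pairs at lower levels change nothing.

The martingale differences of $T_k(\alpha)$ are therefore bounded by

$$
b_k=\frac{4\cdot2^{k+K}+5/p_k}n,
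$$

and their conditional variances sum to at most

$$
\frac2n\Big(\sum_{\ell\ge k}16\cdot4^{k+\ell}p_\ell+\frac{16}{p_k}\Big)\le\frac{36}{np_k}=:\sigma_k^2 .
$$

Take $L_k=3(k+1)$ and $\lambda_k=\sigma_k(2L_k)^{1/2}+b_kL_k$, and use the adaptive estimator.

*The bound.* Since $4^k\le4^K\le n$, we have $(\sigma_k+b_k)^2\lesssim(k+1)^44^k/n$. Lemma 1 gives

$$
\Delta\lesssim\frac1n\sum_{k\ge0}(k+1)^44^ke^{-3k}\lesssim\frac1n .
$$

With $x_k=(k+1)^34^k/n$, we also have $\lambda_k^2\lesssim x_k+x_k^2$.

Given $r$, let $k=\lceil\log_2V(r)\rceil$, so that $x_k\lesssim V(r)^2\log^3\{eV(r)\}/n$. If $x_k\le1$, then $k\le K$ and $\bar\eta(r_k)\le\bar\eta(r)$, and Proposition 1 gives the claim. If $x_k>1$, the claim follows from $|\hat\tau-\tau|\le4$. ∎

## S6 Corollaries 1 and 2: Attainable rates

*Proof of Corollary 1.* For the first statement, take $w$ from Proposition 3 and apply Proposition 2. The two propositions also give $\inf_\Pi R(\Pi,\theta)\asymp\inf_w\rho_w(\theta)$. For $v\in[1,n]$, we have $\psi_w(v)\ge v/n$, with equality at $w=v$. This gives the second statement. ∎

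*Proof of Corollary 2.* Constants may here depend on $\gamma$, $\gamma_0$ and the spatial setting. The minimax risk for $\theta_{\gamma_0}$ is of order $w/n$. Proposition 2 shows that $\Pi_w$ attains it, by taking $r$ with $V(r)\asymp w$.

Let $v^*=(wn/\log n)^{d/(2\gamma+2d)}$. Because $\gamma<\gamma_0$, both $v^*/w$ and $n/v^*$ are at least a positive power of $n$ for large $n$. Therefore

$$
\psi_w(v^*)\asymp\frac{(v^*)^2\log n}{wn}=(v^*)^{-2\gamma/d}=\Big(\frac{\log n}{wn}\Big)^{\gamma/(\gamma+d)}. \tag{6}
$$

Taking $r$ with $V(r)\asymp v^*$ in Proposition 2 gives the upper bound for $\Pi_w$.

If $\Pi$ attains the minimax rate for $\theta_{\gamma_0}$, then $w'=nR(\Pi,0)\lesssim w$. For $V(r)\le v^*$, we have $\theta_\gamma(r)^2\gtrsim(v^*)^{-2\gamma/d}$. For $V(r)>v^*$, we have $\psi_{w'}(V(r))\ge\psi_{w'}(v^*)\gtrsim\psi_w(v^*)$. So $\rho_{w'}(\theta_\gamma)$ is at least of the order in (6), and Proposition 3 gives the lower bound.

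Finally, apart from the logarithm, the exponent of $1/n$ in (6) is

$$
\frac\gamma{\gamma+d}\Big(1+\frac d{2\gamma_0+d}\Big)<\frac\gamma{\gamma+d}\Big(1+\frac d{2\gamma+d}\Big)=\frac{2\gamma}{2\gamma+d}.
$$

The right-hand side is the minimax exponent for $\theta_\gamma$. ∎
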